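\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}

\title[Log-Concavity via Liouville's Theorem]
{Log-Concavity of the First Eigenfunction on Horoconvex Domains
in the Hyperbolic Plane via Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 35P15; Secondary 30G20, 58J50}

\keywords{First Dirichlet eigenfunction, log-concavity, horoconvexity,
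strip model, similarity principle}

\begin{document}

\begin{abstract}
Let \(\psi>0\) be the first Dirichlet eigenfunction of a bounded smooth
horoconvex domain in \(\HH^2\), and let \(u=-\log\psi\). We give a short proof
of the theorem of Dai, Ennis, Nguyen, and Wei that \(\Hess u>0\). In the strip
model of \(\HH^2\), the function \(w=u_{xx}-iu_{xy}\) locally satisfies
\(|w_{\bar z}|\le C|w|\), and its real part is positive near the boundary.
Liouville's theorem then shows that \(w\) has no zeros, so the Hessian never
degenerates. The same fact gives the horoconvexity of the superlevel sets.
No nodal domains, count of boundary zeros, or deformation of the domain are
needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded smooth domain \(\Om\) in the hyperbolic plane \(\HH^2\) of
curvature \(-1\), and write \(\psi\) for its first Dirichlet eigenfunction:
\begin{equation}\label{eq:eigen}
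  \Delta\psi+\lambda_1\psi=0\ \text{ and }\ \psi>0\quad\text{in }\Om,
  \qquad
  \psi=0\quad\text{on }\partial\Om.
\end{equation}
Elliptic regularity gives \(\psi\in C^\infty(\overline\Om)\), and by Hopf's
lemma \(\nabla\psi\) is a nonzero inward normal along \(\partial\Om\). We are
concerned with the convexity of \(u=-\log\psi\).

Convexity of the domain is enough for this in Euclidean space, by Brascamp
and Lieb \cite{BrascampLieb}, and on the sphere, by Lee and Wang
\cite{LeeWang}. An example of Shih \cite{Shih} shows that it is not enough in
\(\HH^2\). Positive results are obtained when horoballs take the place of
half-planes.

\begin{definition}\label{def:horoconvex}
We call \(\Om\) \emph{horoconvex} when \(\overline\Om\) is the intersection of
a family of closed horoballs.
\end{definition}

We use this condition through its classical description by curvature: a
bounded smooth domain is horoconvex if and only if the geodesic curvature of
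its boundary, with respect to the inward normal, satisfies \(k_g\ge1\)
\cite{Currier,BorisenkoMiquel}.

Wei and Xiao \cite{WeiXiao} proved a strong form of log-concavity on
horoconvex domains of small diameter. Dai, Ennis, Nguyen, and Wei \cite{DENW}
then obtained the following two theorems, in which the diameter is arbitrary.

\begin{theorem}[Dai--Ennis--Nguyen--Wei]\label{thm:main}
On every bounded smooth horoconvex domain \(\Om\subset\HH^2\), the first
Dirichlet eigenfunction satisfies
\[
  \Hess(-\log\psi)>0\qquad\text{at each point of }\Om.
\]
\end{theorem}

\begin{theorem}[Dai--Ennis--Nguyen--Wei]\label{thm:level}
In the same setting, let \(0<t<\max\psi\). Then \(\{\psi=t\}\) is a smooth
closed curve with geodesic curvature at least \(1\), and \(\{\psi>t\}\) is
horoconvex.
\end{theorem}

We know of two earlier proofs of Theorem \ref{thm:main}. The one in
\cite{DENW} studies the nodal set of \(K(\psi)+c\psi\), where \(K\) generates
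translation along a geodesic. It builds on work of Cabr\'e and Chanillo
\cite{CabreChanillo} and of Grossi and Provenzano \cite{GrossiProvenzano}. Its
ingredients are the Grossi--Provenzano theorem that \(K(\psi)\) vanishes
exactly twice on \(\partial\Om\), domain monotonicity of \(\lambda_1\), the
local structure of nodal sets, and the Jordan curve theorem. For Theorem
\ref{thm:level} it adds a classification of Killing fields and a second count
of boundary zeros. The proof of Zhang and Zhou \cite{ZhangZhou} combines a
maximum principle for an auxiliary function with a deformation of \(\Om\) to a
ball and an approximation by strictly horoconvex domains. Their method also
gives log-concavity in \(\HH^n\), and a sharper curvature bound when \(k_g>1\).

The purpose of this note is to give a shorter proof of both theorems. We keep
two ideas of \cite{DENW}: it suffices to show that \(\Hess u\) is nonsingular,
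and this follows if the derivatives of \(u\) along translations have no
critical points. Our contribution is the way these critical points are
excluded. A pointwise sign at the boundary and Liouville's theorem replace
both boundary counts and the whole nodal argument.

\medskip
\noindent\emph{Proof strategy.}
In the strip model, translation along the real axis is generated by
\(\partial_x\). We study the complex gradient of \(u_x\),
\[
  w=u_{xx}-iu_{xy}.
\]
One differentiation of the equation for \(u\) bounds \(|w_{\bar z}|\) by a
multiple of \(|w|\). Horizontal lines have curvature less than \(1\), while
\(k_g\ge1\), and this makes \(\re w=u_{xx}\) positive near \(\partial\Om\). We
can therefore join \(w\) to the constant \(1\) outside \(\Om\) without creating
zeros. A holomorphic function equal to \(1\) near infinity has no zeros, and
the bound on \(w_{\bar z}\) is enough to reach the same conclusion. On the real
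axis, \(w\ne0\) says that \(\partial_x\) is not in the kernel of \(\Hess u\).
Any geodesic can serve as the real axis, so the kernel is trivial. Points off
the axis give Theorem \ref{thm:level}.

\medskip
Section \ref{sec:liouville} proves the nonvanishing lemma, and Section
\ref{sec:strip} establishes the sign near the boundary. Theorem \ref{thm:main}
is proved in Section \ref{sec:main} and Theorem \ref{thm:level} in Section
\ref{sec:level}.

\begin{remark}
The argument depends on a complex coordinate and is confined to dimension two.
It does not recover the higher-dimensional results of \cite{ZhangZhou}.
\end{remark}

\section{Liouville's theorem and the absence of zeros}\label{sec:liouville}

We begin with the one global step. It is a variant of the Liouville theorem
for generalized analytic functions, and the integrating factor in its proof is
that of the Carleman--Bers--Vekua similarity principle
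\cite[Chapter III]{Vekua}. Complex gradients are a standard tool for studying
critical points in the plane; see, for instance, \cite{AlessandriniMagnanini}.

Write \(z=x+iy\) and \(\partial_{\bar z}=\frac12(\partial_x+i\partial_y)\). For
a bounded open set \(D\subset\CC\) and \(f\in C_c^\infty(D)\), the Cauchy
transform
\[
  Tf(z)=\frac1\pi\int_D\frac{f(\zeta)}{z-\zeta}\,dA(\zeta)
\]
is smooth on \(\CC\), tends to \(0\) at infinity, and solves
\((Tf)_{\bar z}=f\) \cite[Theorem 1.2.2]{Hormander}. By Liouville's theorem it
is the only function with these three properties. Splitting the integral at
\(|z-\zeta|=1\) gives \(|Tf|\le M\sup|f|\) with
\(M=2+\operatorname{area}(D)/\pi\).

\begin{lemma}\label{lem:liouville}
Let \(D\subset\CC\) be bounded and open, and let \(w\colon D\to\CC\) be smooth.
Suppose that \(|w_{\bar z}|\le a|w|\) for a continuous function \(a\) on \(D\),
and that \(\re w>0\) outside a compact set \(E\subset D\). Then \(w\) has no
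zeros.
\end{lemma}

\begin{proof}
Choose \(\eta\in C_c^\infty(D)\) with \(0\le\eta\le1\) and \(\eta=1\) near
\(E\), and define a smooth function on \(\CC\) by
\[
  W=\eta w+1-\eta .
\]
Then \(W=w\) near \(E\), and \(\re W>0\) off \(E\). It suffices to show that
\(W\) has no zeros. An inequality \(|W_{\bar z}|\le C|W|\) holds near each
point of \(E\) by hypothesis, and near every other point because \(W\ne0\)
there. Since \(W_{\bar z}\in C_c^\infty(D)\), one constant \(C\) works on all
of \(\CC\).

For \(\varepsilon>0\) put
\[
  s=T\Bigl(\frac{\overline W\,W_{\bar z}}{|W|^2+\varepsilon^2}\Bigr),
  \qquad
  F=We^{-s}-1 .
\]
Then \(|s|\le MC\), the function \(F\) tends to \(0\) at infinity, and
\[
  F_{\bar z}=e^{-s}\,\frac{\varepsilon^2\,W_{\bar z}}{|W|^2+\varepsilon^2}
  \in C_c^\infty(D),
  \qquad
  |F_{\bar z}|\le Ce^{MC}\varepsilon .
\]
Hence \(F=T(F_{\bar z})\), and \(|F|\le MCe^{MC}\varepsilon<1\) for small
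\(\varepsilon\). At a zero of \(W\) we would have \(F=-1\).
\end{proof}

\section{The strip model and the boundary sign}\label{sec:strip}

We now choose coordinates in which a translation becomes \(\partial_x\).
Pulling back the metric of the upper half-plane by \(z\mapsto ie^z\) gives the
strip model
\[
  \HH^2=\{x+iy:\ |y|<\pi/2\},
  \qquad
  g=\frac{dx^2+dy^2}{\cos^2y}.
\]
Subscripts denote partial derivatives in these coordinates, while \(\nabla\),
\(\Hess\), and lengths of tangent vectors refer to \(g\). Let \(J\) be rotation
by \(\pi/2\), and take the orthonormal frame \(e_1=\cos y\,\partial_x\),
\(e_2=Je_1=\cos y\,\partial_y\). Since
\(\nabla_{\partial_x}\partial_x=-\tan y\,\partial_y\) and
\(\nabla_{\partial_x}\partial_y=\tan y\,\partial_x\), every smooth real
function \(f\) satisfies
\begin{equation}\label{eq:hess}
  \cos^2y\,\bigl(f_{xx}e_1+f_{xy}e_2\bigr)=(\Hess f)\,e_1+\sin y\,J\nabla f .
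\end{equation}

The next lemma is a version, for the single direction \(\partial_x\), of the
usual boundary convexity estimate \cite{Korevaar}. The comparison of
curvatures in it also occurs in the proof of \cite[Proposition 7.2]{DENW}.

\begin{lemma}\label{lem:boundary}
Let \(\Om\) be a bounded smooth horoconvex domain in the strip model, and let
\(u=-\log\psi\). Then \(u_{xx}>0\) outside a compact subset of \(\Om\).
\end{lemma}

\begin{proof}
It is enough to show that
\begin{equation}\label{eq:uxx}
  \psi^2u_{xx}=\psi_x^2-\psi\,\psi_{xx}
\end{equation}
is positive in \(\Om\) near any given \(q\in\partial\Om\). If
\(\psi_x(q)\ne0\), this follows from \(\psi(q)=0\) by continuity.

If \(\psi_x(q)=0\), then \(e_1\) is tangent to \(\partial\Om\) at \(q\).
Differentiating \(\psi=0\) twice along the boundary gives
\(\Hess\psi(e_1,e_1)=-k_g|\nabla\psi|\) there. By the \(e_1\)-component of
\eqref{eq:hess},
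\begin{equation}\label{eq:sign}
  \cos^2y\;\psi_{xx}\le\bigl(|\sin y|-k_g\bigr)|\nabla\psi|<0
  \qquad\text{at }q,
\end{equation}
because \(|\sin y|<1\le k_g\). Thus \(\psi_{xx}<0\) near \(q\), and
\eqref{eq:uxx} is positive at the nearby points of \(\Om\).
\end{proof}

\section{Strict log-concavity}\label{sec:main}

The two lemmas combine into a single statement behind both theorems. Only the
case \(c=0\) is needed for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:key}
Let \(\Om\subset\HH^2\) be a bounded smooth horoconvex domain, and let
\(u=-\log\psi\). For every \(p\in\Om\), every unit vector \(v\in T_p\HH^2\),
and every \(c\in(-1,1)\),
\[
  (\Hess u)\,v+c\,J\nabla u\ne0\qquad\text{at }p.
\]
\end{proposition}

\begin{proof}
Orientation-preserving isometries act transitively on unit tangent vectors, so
we may place \(\Om\) in the strip with \(p=i\arcsin c\) and \(v=e_1\). By
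\eqref{eq:hess}, we must show that \(w=u_{xx}-iu_{xy}\) does not vanish at
\(p\).

In these coordinates \eqref{eq:eigen} reads
\[
  u_{xx}+u_{yy}=u_x^2+u_y^2+\frac{\lambda_1}{\cos^2y}.
\]
Differentiation in \(x\) removes the last term:
\[
  w_{\bar z}=\tfrac12\,(u_{xx}+u_{yy})_x=u_xu_{xx}+u_yu_{xy}.
\]
Therefore \(|w_{\bar z}|\le(u_x^2+u_y^2)^{1/2}\,|w|\). By Lemma
\ref{lem:boundary}, \(\re w>0\) outside a compact subset of \(\Om\). Lemma
\ref{lem:liouville} now shows that \(w\) has no zeros in \(\Om\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:key} with \(c=0\), the smaller eigenvalue of
\(\Hess u\) never vanishes. It is continuous on the connected set \(\Om\), and
it is nonnegative where \(\psi\) attains its maximum. Hence it is positive
everywhere.
\end{proof}

\begin{remark}[A weaker hypothesis]\label{rem:weaker}
Horoconvexity was used only in \eqref{eq:sign}, where \(|\sin y|\) is the
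hyperbolic tangent of the distance from \(q\) to the real axis. When \(c=0\),
the axis passes through the interior point \(p\), so this distance is less
than \(\diam\Om\). The same proof therefore gives \(\Hess u>0\) on every
bounded smooth domain with \(k_g\ge\tanh(\diam\Om)\).
\end{remark}

\section{Curvature of the level curves}\label{sec:level}

The remaining values of \(c\) recover the pointwise inequality of
\cite[Proposition 8.1]{DENW}, and the curvature bound follows from it by
Cauchy--Schwarz.

\begin{proof}[Proof of Theorem \ref{thm:level}]
Write \(H=\Hess u\), which is positive definite by Theorem \ref{thm:main}. We
claim that
\begin{equation}\label{eq:star}
  |H^{-1}J\nabla u|\le1\qquad\text{in }\Om.
\end{equation}
Indeed, if the left side had a value \(m>1\) at some point, then
\(v=m^{-1}H^{-1}J\nabla u\) and \(c=-1/m\) would contradict Proposition
\ref{prop:key}.

Horoballs are geodesically convex, hence so is \(\Om\). The strictly convex
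function \(u\) thus has no critical point other than its minimum. For
\(0<t<\max\psi\), it follows that \(\{\psi>t\}\) is a convex, relatively
compact subdomain of \(\Om\), bounded by the smooth closed curve
\(\{\psi=t\}\). This curve has unit tangent \(\tau=J\nabla u/|\nabla u|\), and
differentiating \(u\) twice along it shows that its inward curvature is
\(\kappa=\langle H\tau,\tau\rangle/|\nabla u|\). By \eqref{eq:star} we have
\(|H^{-1}\tau|\le1/|\nabla u|\), so
\[
  1=\langle H^{1/2}\tau,H^{-1/2}\tau\rangle^2
  \le\langle H\tau,\tau\rangle\,\langle H^{-1}\tau,\tau\rangle
  \le\frac{\langle H\tau,\tau\rangle}{|\nabla u|}=\kappa .
\]
The criterion stated after Definition \ref{def:horoconvex} now shows that
\(\{\psi>t\}\) is horoconvex.
\end{proof}

\end{document}
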